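\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mpl}{M_{\rm pl}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}{{\rm op}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\title{\bf Gauged Matrix Inflation, its Optimal Species Cutoff and Sphere Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The species cutoff $\Lambda$ of gauged M-flation has been computed for the fuzzy sphere, where the spectator spectrum is known. We bound it on every background of a $U(N)$ gauge theory with $d$ adjoint scalars, for any potential, and show that the bounds are attained. The main step is a pair of lower bounds on the number of light gauge fields, valid for arbitrary non-commuting matrices. The leading constant of one of them is fixed by the densest sphere packing in $d$ dimensions. For three matrices, large $N$ and small commutator energy, the largest cutoff that the gauge fields allow at field value $\phi$ is $1.49\,(g\phi/\mpl)^{3/5}N^{-7/10}\mpl$. It is reached by stacks of branes on a face-centered cubic lattice, and the scalar spectators of M-flation lower it by at most $17\%$. We also show that the distance traveled by the matrices, measured in operator norm and in units of $\Lambda$, is at least $\Delta\phi/\mpl$ times a constant independent of $N$. Contrary to earlier conclusions, gauged M-flation therefore shares the super-cutoff excursion of N-flation, and no change of trajectory or of matrix size removes it.
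\end{abstract}

\section{Introduction}

Inflation with an observable tensor signal requires a field displacement $\Delta\phi$ of order the reduced Planck mass $\mpl$ or larger \cite{Lyth}. Assisted inflation and N-flation \cite{assisted,Nflation} share this displacement among $N$ fields, each of which moves by $\Delta\phi/\sqrt N$. The same fields lower the gravitational cutoff to $\Lambda\sim\mpl/\sqrt N$ \cite{Dvali}. In units of the cutoff, each of them still travels a distance $\Delta\phi/\mpl$.

M-flation \cite{AFS} replaces the list of fields by three $N\times N$ matrices, which roll along a fuzzy sphere, $\Phi_i=\hat\phi J_i$. Ashoorioon and Sheikh-Jabbari \cite{AS} computed the spectator masses of the gauged model on this background. Counting the modes lighter than the Hubble scale $H$, they found $\Lambda\simeq0.05\,\mpl$. Since $\Delta\hat\phi\sim10^{-6}\mpl$, they concluded that the model is UV safe. With Danielsson \cite{ADS} they later counted all modes lighter than $\Lambda$ itself. This gives $\Lambda=(1-5)\times10^{-3}\mpl$, and the conclusion was maintained there and in \cite{AS2}. It has also been argued that the vector modes can keep the cutoff near $\mpl$ \cite{AR}. On the other side, Postma \cite{Postma} considered fuzzy spheres small enough for the whole scalar tower to lie below $\Lambda$, and found no gain in control over higher-dimensional operators. She also found that generic initial data do not approach the fuzzy sphere.

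All of these counts use an explicitly known spectrum. They leave open how high the cutoff of a matrix model can be, and whether some trajectory keeps a large excursion below it. In this paper we answer both questions, taking the species bound as the physical input. We prove that any background has about $N$ or more gauge fields lighter than any scale well above its non-commutativity scale. We also prove a Weyl-type bound, which grows like $N^2$ and has an optimal constant. These are eqs.~\eqref{rank} and \eqref{packing}. They give the largest attainable cutoff, eq.~\eqref{optimal}, and a lower bound on the excursion, eq.~\eqref{excursion}. Our conclusion differs from that of \cite{AS,ADS} mainly because $\hat\phi$ is the spacing between eigenvalues of $\Phi_i$. The eigenvalues themselves are larger by a factor $N/2$.

Our trial modes are the bi-local or string states of \cite{IKK,Steinacker}. In \cite{Steinacker} they are used as an approximation on generic fuzzy spaces, together with the quasi-coherent states of \cite{SS}. Here they yield inequalities with explicit errors, and no geometry is assumed. Averaging over trial states to bound eigenvalues goes back to Kr\"oger \cite{Kroger}; see also \cite{HS}. Sphere packing has appeared in the different problem of maximizing mass gaps over string moduli spaces \cite{desert}.

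Section \ref{setup} describes the model and the invariants of a general background. Section \ref{counting} derives the counting bounds and shows that they are optimal. Section \ref{cutoff} applies them to the cutoff and the excursion, and section \ref{remarks} discusses the scope of the results. The appendices contain an elementary packing estimate and the numbers for the model of \cite{AS}.

\section{Gauged matrix inflation, general backgrounds}\label{setup}

We consider $d$ hermitian $N\times N$ scalars minimally coupled to Einstein gravity, with
\be
{\cal L}=-\frac14\Tr F_{\mu\nu}F^{\mu\nu}-\frac12\sum_{i=1}^d\Tr D_\mu\Phi_iD^\mu\Phi_i-V(\Phi)\,,\qquad
D_\mu\Phi_i=\partial_\mu\Phi_i+ig[A_\mu,\Phi_i]\,.
\ee
The potential may be any $U(N)$ invariant function. Gauged M-flation \cite{AS} is the case $d=3$ with
\be\label{V}
V=\Tr\Big(-\frac\lambda4[\Phi_i,\Phi_j][\Phi_i,\Phi_j]+\frac{i\kappa}3\epsilon_{jkl}[\Phi_k,\Phi_l]\Phi_j+\frac{m^2}2\Phi_i\Phi_i\Big)\,,\quad
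\lambda=2g^2\,,\quad \frac{4\kappa^2}9=\lambda m^2\,.
\ee

\subsection{Background trajectories and their length}

Write $\|Y\|^2=\Tr Y^\dagger Y$. We will need only two invariants of a background,
\be
\phi^2=\sum_i\|\Phi_i\|^2\,,\qquad U=g^2\sum_{i<j}\|[\Phi_i,\Phi_j]\|^2\,.
\ee
Here $\phi$ is the canonical distance from the origin. We call $U$ the commutator energy; it equals the quartic term of \eqref{V}. By the Cauchy--Schwarz inequality the cubic term of \eqref{V} is at most $\sqrt{2U}\,m\phi$ in modulus. Hence $V\ge(\sqrt U-m\phi/\sqrt2)^2$, and on any background of M-flation
\be\label{Ubound}
\sqrt U\le\sqrt V+m\phi/\sqrt2\,.
\ee

To compare a field with the cutoff we use the operator norm. For hermitian $Y_1,\dots,Y_d$, let $|Y|_\op^2$ be the largest eigenvalue of $\sum_iY_i^2$. For diagonal matrices, $|\Phi|_\op$ is the largest distance of a single brane from the origin, which is the criterion applied to N-flation. In general it controls the expansion in single-trace operators, because $[\Tr(\Phi_i\Phi_i)^k]^{1/2k}\to|\Phi|_\op$ as $k\to\infty$. We will use only the inequality
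\be\label{rms}
|Y|_\op^2\ge\frac1N\sum_i\|Y_i\|^2\,,
\ee
so our results also hold for the root mean square eigenvalue. The canonical length of a homogeneous trajectory, and its length in units of the local cutoff, are
\be\label{lengths}
\Delta\phi=\int\Big(\sum_i\|D_t\Phi_i\|^2\Big)^{1/2}dt\,,\qquad
\ell=\int\frac{|D_t\Phi|_\op}{\Lambda(t)}\,dt\,.
\ee
Both are gauge invariant. On the fuzzy sphere $\Phi_i\Phi_i$ is proportional to the identity, and
\be\label{fuzzynorm}
|\Phi|_\op=\frac{\phi}{\sqrt N}=\frac{\sqrt{N^2-1}}2\,|\hat\phi|\,.
\ee

\subsection{Masses of the gauge spectators}

Set $X_i=g\Phi_i$ and $\nabla_i=[X_i,\cdot\,]$. Each $\nabla_i$ is self-adjoint for the inner product $(Y,Z)=\Tr Y^\dagger Z$. The scalar kinetic term contains $-\frac12\Tr(A_\mu\cM^2A^\mu)$, where
\be
\cM^2=\sum_i\nabla_i^2\,.
\ee
As in \cite{AS}, the gauge masses at a given time are defined by the eigenvalues $M_1^2\le\dots\le M_{N^2}^2$ of this operator. They do not depend on $V$. Let $n(E)$ be the number of masses strictly below $E$. In terms of $X_i$ the two invariants become a radius and a non-commutativity scale,
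\be\label{rtheta}
r=\Big(\frac1N\sum_i\|X_i\|^2\Big)^{1/2}=\frac{g\phi}{\sqrt N}\,,\qquad
\theta=\Big(\frac1N\sum_{i<j}\|[X_i,X_j]\|^2\Big)^{1/2}=g\sqrt{\frac UN}\,.
\ee
If the $X_i$ commute, with joint eigenvalues $x_a\in\mathbb R^d$, the masses are the distances $|x_a-x_b|$. Otherwise the $\nabla_i$ need not commute, and the spectrum is in general unknown.

\section{Number of species on an arbitrary background}\label{counting}

In this section $X_1,\dots,X_d$ are arbitrary hermitian matrices with $r>0$. For $E>0$ we set
\be\label{tau}
\tau=\frac{2(d-1)\theta}{E^2}\,.
\ee

\subsection{Localized states and the rank bound}

For a unit vector $\psi\in\mathbb C^N$ define a position and a spread,
\be
x_i(\psi)=\langle\psi|X_i|\psi\rangle\,,\qquad \sigma_\psi^2=\sum_i\big|(X_i-x_i(\psi))\psi\big|^2\,.
\ee

\paragraph{A complete set of localized states.}
There is a positive measure $\mu$ on unit vectors, of total mass $N$, such that
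\be\label{povm}
\int|\psi\rangle\langle\psi|\,d\mu=\mathbf 1\,,\qquad\int\sigma_\psi^2\,d\mu\le(d-1)N\theta\,.
\ee
For $\theta=0$ a joint eigenbasis will do. For $\theta>0$ we measure the $X_i$ one after another with finite resolution, in the manner of \cite{AK}. The error estimate is a form of the IMS localization formula \cite{Simon}.

Let $G(t)=(2\pi s^2)^{-1/4}e^{-t^2/4s^2}$, so that
\be
\int G^2=1\,,\qquad\int tG^2=0\,,\qquad\int t^2G^2=s^2\,,\qquad\int G'^2=\frac1{4s^2}\,.
\ee
For real $y_2,\dots,y_d$ put $G_i=G(X_i-y_i)$, $L_j=G_d\cdots G_{j+1}$ and $L_d=\mathbf 1$. Let $e_a$ be an orthonormal eigenbasis of $X_1$, with eigenvalues $\alpha_a$. We give the normalized vector $L_1e_a/|L_1e_a|$ the weight $|L_1e_a|^2dy_2\cdots dy_d$, and sum over $a$. Integrating over $y_2$, then $y_3$, and so on, gives $\int L_1L_1^\dagger=\mathbf 1$. This is the first part of \eqref{povm}.

For any matrix $Y$ independent of $y_i$,
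\be\label{Gid}
\int\|G_iY\|^2dy_i=\int\|YG_i\|^2dy_i=\|Y\|^2\,,\qquad
\int\|[Y,G_i]\|^2dy_i\le\frac{\|[Y,X_i]\|^2}{4s^2}\,.
\ee
The inequality follows entry by entry in an eigenbasis of $X_i$, from $\int|G(\alpha-y)-G(\alpha'-y)|^2dy\le(\alpha-\alpha')^2\int G'^2$. The Leibniz rule writes $[X_j,L_j]$ as a sum of at most $d-1$ terms, each containing one factor $[X_j,G_i]$. By \eqref{Gid} and Cauchy--Schwarz,
\be\label{Lcomm}
\int\|[X_j,L_j]\|^2\le\frac{d-1}{4s^2}\sum_{i>j}\|[X_i,X_j]\|^2\,.
\ee

The spread of a state is at most its mean square distance from any chosen point. We choose $(\alpha_a,y_2,\dots,y_d)$. The first coordinate then contributes
\be
\sum_a\int|(X_1-\alpha_a)L_1e_a|^2=\int\|[X_1,L_1]\|^2\,.
\ee
Coordinate $j\ge2$ contributes $\int\|(X_j-y_j)L_1\|^2$. Integration over $y_2,\dots,y_{j-1}$ reduces this to
\be
\int\big\|[X_j,L_j]G_j+L_j(X_j-y_j)G_j\big\|^2=\int\|[X_j,L_j]\|^2+Ns^2\,.
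\ee
The cross term has dropped out because $\int(X_j-y_j)G_j^2\,dy_j=0$. Summing over $j$ and using \eqref{Lcomm},
\be
\int\sigma_\psi^2\,d\mu\le(d-1)N\Big(s^2+\frac{\theta^2}{4s^2}\Big)\,.
\ee
The choice $s^2=\theta/2$ proves \eqref{povm}.

\paragraph{String states.}
For unit vectors $\psi,\chi$ let $W_{\psi\chi}=|\psi\rangle\langle\chi|$ and $z=x(\psi)-x(\chi)$. Then
\be
(\nabla_i-z_i)W_{\psi\chi}=(X_i-x_i(\psi))\,W_{\psi\chi}-W_{\psi\chi}\,(X_i-x_i(\chi))\,.
\ee
The two terms are orthogonal, so
\be\label{string}
\sum_i\|(\nabla_i-z_i)W_{\psi\chi}\|^2=\sigma_\psi^2+\sigma_\chi^2\,.
\ee

\paragraph{The rank bound.}
Define an operator on matrices by $BY=\int W_{\psi\psi}\,(W_{\psi\psi},Y)\,d\mu$. Its trace is $N$. It obeys $0\le B\le1$, since
\be
(Y,BY)=\int|\langle\psi|Y|\psi\rangle|^2d\mu\le\int|Y\psi|^2d\mu=\|Y\|^2\,.
\ee
In an eigenbasis of $\cM^2$ the diagonal entries of $B$ thus lie in $[0,1]$ and add up to $N$. Consequently the trace of $B\cM^2$ is at least the sum of the $N$ lowest eigenvalues. By \eqref{string} this trace equals $2\int\sigma_\psi^2d\mu$, and therefore
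\be\label{sumrule}
\sum_{k=1}^NM_k^2\le2(d-1)N\theta\,.
\ee
The left side is at least $(N-n(E))E^2$. We obtain our first bound,
\be\label{rank}
\boxed{\ n(E)\ge N(1-\tau)\,.\ }
\ee
For commuting matrices this counts the $N$ photons of the Cartan subalgebra. A non-commuting background may Higgs all but one of them, yet \eqref{sumrule} keeps the average of the lowest $N$ squared masses of order $\theta$ or less. On a large fuzzy sphere the left side of \eqref{sumrule} is $N\theta$ to leading order, so the dependence on $\theta$ is optimal up to the numerical factor.

\subsection{Close pairs and the packing bound}

We now include strings between different states. Let $Q$ be the spectral projector of $\cM^2$ onto masses $\ge E$.

\paragraph{Short strings are light.}
Let $W$ be a matrix, $z\in\mathbb R^d$ a vector with $|z|<E$, and $u_i=(\nabla_i-z_i)W$. With $\sigma^2=\sum_i\|u_i\|^2$ we claim
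\be\label{cheb}
\|QW\|\le\frac{\sigma}{E-|z|}\,.
\ee
No commutation between the $\nabla_i$ is needed. Put $w=QW$, $q=\|w\|$ and $p^2=\sum_i\|\nabla_iw\|^2$, so that $p\ge Eq$. Since $Q$ commutes with $\cM^2$,
\be
p^2=\sum_i(\nabla_iw,\nabla_iW)=\sum_iz_i(w,\nabla_iW)+\sum_i(\nabla_iw,u_i)
=|z|^2q^2+\sum_i\big((\nabla_i+z_i)w,u_i\big)\,.
\ee
Hence $p^2-|z|^2q^2\le(p+|z|q)\sigma$. If $q>0$ we may divide to get $(E-|z|)q\le p-|z|q\le\sigma$, which is \eqref{cheb}.

\paragraph{Reduction to a classical problem.}
By \eqref{povm}, $\iint|(W_{\psi\chi},Y)|^2d\mu\,d\mu=\|Y\|^2$ for every $Y$. The string states thus resolve the identity on matrices, and
\be\label{ntrace}
n(E)=\iint\big(1-\|QW_{\psi\chi}\|^2\big)\,d\mu(\psi)\,d\mu(\chi)\,.
\ee
Choose $0<\rho<E$ such that $\delta\equiv2(d-1)\theta/(E-\rho)^2<1$. Define
\be
h_\psi=\Big(1-\frac{2\sigma_\psi^2}{(E-\rho)^2}\Big)_+\,,\qquad t_+\equiv\max(t,0)\,.
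\ee
The integrand of \eqref{ntrace} is never negative. If $|x(\psi)-x(\chi)|\le\rho$ and $h_\psi,h_\chi>0$, then \eqref{string} and \eqref{cheb} show that it is at least $(h_\psi+h_\chi)/2\ge h_\psi h_\chi$. Let $\nu$ be the measure on $\mathbb R^d$ obtained by pushing $h_\psi\,d\mu/N$ forward under $\psi\mapsto x(\psi)$. We have shown that
\be\label{classical}
n(E)\ge N^2\int P(x)\,d\nu(x)\,,\qquad P(x)=\nu\{y:|x-y|\le\rho\}\,.
\ee
From \eqref{povm} and $|x(\psi)|^2\le\sum_i\langle\psi|X_i^2|\psi\rangle$, the mass and second moment of $\nu$ obey
\be\label{moments}
|\nu|\ge1-\delta\,,\qquad\int|x|^2d\nu\le r^2\,.
\ee

\paragraph{Counting close pairs.}
Let $\cD_d$ be the maximal density of a sphere packing in $\mathbb R^d$. Hales' proof of the Kepler conjecture \cite{Hales} gives $\cD_3=\pi/\sqrt{18}$, attained by the face-centered cubic (fcc) lattice. Call a set separated if its points are at mutual distance at least $\rho$. We show in Appendix \ref{ball} that a separated set has at most
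\be\label{count}
\cD_d\,(2/\rho)^d\,(t+\rho)^d
\ee
points in a ball of radius $t$. Let $f(x)=(a^2-|x|^2)_+$, with $a$ to be chosen. For any separated set $S$,
\be\label{A}
\sum_{x\in S}f(x)^2\le\cD_d\Big(\frac2\rho\Big)^d\int_0^a4t(a^2-t^2)(t+\rho)^d\,dt
\le\cD_d\Big(\frac2\rho\Big)^da^4\,(b_da+\rho)^d\equiv{\cal A}\,,
\ee
where $b_d^{\,d}=8/[(d+2)(d+4)]$. The second step is Minkowski's inequality for the probability weight $4t(a^2-t^2)/a^4$ on $[0,a]$, whose $d$-th moment is $(b_da)^d$.

To pass from separated sets to $\nu$ we use the Caro--Wei proof of Tur\'an's theorem \cite{AlonSpencer}. Draw an infinite sequence of independent points from $\nu/|\nu|$. Keep a point if no earlier point lies within distance $\rho$ of it. The kept points are separated. Since $P>0$ almost everywhere with respect to $\nu$, taking the expectation of \eqref{A} gives
\be
{\cal A}\ge\sum_{k\ge1}\int f^2\Big(1-\frac P{|\nu|}\Big)^{k-1}\frac{d\nu}{|\nu|}=\int\frac{f^2}P\,d\nu\,.
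\ee
By Cauchy--Schwarz, $\int P\,d\nu\ge(\int f\,d\nu)^2/{\cal A}$. Now choose $a^2=(d+4)r^2/[d(1-\delta)]$. Then \eqref{moments} gives
\be
\int f\,d\nu\ge(1-\delta)a^2-r^2=\frac{4(1-\delta)a^2}{d+4}\,.
\ee
Define
\be\label{gamma}
\beta_d=\frac1{b_d}\sqrt{\frac d{d+4}}\,,\qquad
\gamma_d=\frac{2(d+2)}{d+4}\Big(\frac d{d+4}\Big)^{d/2}\frac1{2^d\,\cD_d}\,.
\ee
Since $b_da+\rho\le(r+\beta_d\rho)/(\beta_d\sqrt{1-\delta})$, we arrive at
\be
\int P\,d\nu\ge\gamma_d\,(1-\delta)^{2+d/2}\Big(\frac\rho{r+\beta_d\rho}\Big)^d\,.
\ee

\paragraph{The packing bound.}
For $0<\tau<1$ take $\rho=(1-\tau^{1/3})E$, so that $\delta=\tau^{1/3}$. For $\tau=0$ let $\rho\to E$. Inserting the last inequality in \eqref{classical} gives our second bound, valid for all $N$ and all $\tau<1$:
\be\label{packing}
\boxed{\ n(E)\ge\gamma_d\,N^2\,\big(1-\tau^{1/3}\big)^{2+3d/2}\Big(\frac E{r+\beta_dE}\Big)^d\,.\ }
\ee
For three matrices,
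\be
\gamma_3=\frac{45\sqrt{42}}{1372\,\pi}\simeq0.0677\,,\qquad\beta_3\simeq1.07\,.
\ee

\subsection{Backgrounds which attain the bounds}\label{attain}

Take commuting matrices with $N_a$ joint eigenvalues at each site $x_a$ of a set of minimal distance $E$. Then $\theta=0$ and $n(E)=\sum_aN_a^2$. All of these light gauge fields are massless. Dilating the set increases $r$ without changing $n(E)$, so it suffices to construct examples whose radius is at most the prescribed one.

One eigenvalue on each of $N$ sites of a cubic lattice gives $n(E)=N$, with $r\le C_dEN^{1/d}$ for a constant $C_d$. Thus \eqref{rank} is attained whenever $r\ge C_dEN^{1/d}$.

Consider next the opposite limit,
\be\label{limit}
E/r\to0\,,\qquad N(E/r)^d\to\infty\,.
\ee
Take a periodic packing of density $\cD$ and minimal distance $E$. Its volume per site is $v=\omega_d(E/2)^d/\cD$, where $\omega_d$ is the volume of the unit ball. Assign weights $w_a=f(x_a)/\sum_bf(x_b)$, with $f$ as above; this is the parabolic profile of \cite{Epanechnikov}. As $E/a\to0$ the sums become Riemann integrals:
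\be
\sum_aw_a|x_a|^2\simeq\frac{d}{d+4}\,a^2\,,\qquad
\sum_aw_a^2\simeq\frac{v\int f^2}{(\int f)^2}=\frac{2(d+2)}{d+4}\,\frac1{\cD}\Big(\frac E{2a}\Big)^d\,.
\ee
Round each $Nw_a$ up or down to an integer $N_a$, keeping the sum equal to $N$. The number of sites involved is $n_0=O((a/E)^d)$, which is $o(N)$. Rounding changes the second moment by $O(a^2n_0/N)$ and $\sum_a N_a^2$ by $O(N)$. Both changes are negligible, because $\sum_aN_a^2\ge N^2/n_0$. Finally, take $a^2$ slightly below $(d+4)r^2/d$ and let $\cD$ approach $\cD_d$. For $d=3$ one simply uses the fcc lattice. The result matches \eqref{packing}.

We conclude that in the limit \eqref{limit}, among all backgrounds with given $N$ and $r$ and with $\theta\le\theta_0=o(E^2)$,
\be\label{sharp}
\min n(E)=(1+o(1))\,\gamma_d\,N^2\,(E/r)^d\,.
\ee

\section{Gauged matrix inflation and its largest UV cutoff}\label{cutoff}

We take the species bound in the form
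\be\label{species}
\Lambda^2N_s(\Lambda)\le c\,\mpl^2\,,
\ee
where $N_s(E)$ is the number of matter polarization states lighter than $E$. The species cutoff is the largest $\Lambda$ obeying \eqref{species}. The counts of \cite{Postma,ADS} correspond to $c=1$, which we use for numerical values; otherwise $c$ is an arbitrary constant. Caron-Huot and Li \cite{CHL} have derived a bound of this type from unitarity and analyticity of graviton scattering. In their sum rules light matter contributes non-negatively, so we do not allow vectors to cancel scalars. Every gauge field has at least two polarizations, and hence
\be\label{Ns}
N_s(E)\ge2n(E)\,.
\ee

\paragraph{Upper bounds on the cutoff.}
Combining \eqref{species} and \eqref{Ns} with \eqref{rank} gives, on every background,
\be\label{cut1}
N\Lambda^2\le\frac c2\,\mpl^2+2(d-1)\,g\sqrt{NU}\,.
\ee
Using \eqref{packing} instead, with $\tau<1$ evaluated at $E=\Lambda$, gives
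\be\label{cut2}
\big(1-\tau^{1/3}\big)^{2+3d/2}\,\Lambda^{d+2}\le\frac{c\,\mpl^2\,(r+\beta_d\Lambda)^d}{2\gamma_dN^2}\,.
\ee
The correction $\tau$ is small whenever the commutator energy is below the cutoff and $N\gg g^2$. Indeed, $U\le\Lambda^4$ implies $\tau\le2(d-1)g/\sqrt N$. In terms of $u=g\phi/\mpl$, the two bounds single out the scales
\be
\Lambda_1=\sqrt{\frac c{2N}}\;\mpl\,,\qquad
\Lambda_2=\Big(\frac{c\,u^d}{2\gamma_d\,N^{2+d/2}}\Big)^{\frac1{d+2}}\mpl\,.
\ee

\paragraph{The optimal cutoff.}
Fix $d$ and $c$ and let $N\to\infty$. Let $\Lambda_{\max}$ be the largest cutoff, counting gauge fields only, among backgrounds with given $u$ and with $\theta\le\theta_0=o(\min(\Lambda_1^2,\Lambda_2^2))$. Then
\be\label{optimal}
\boxed{\ \Lambda_{\max}=(1+o(1))\times
\begin{cases}\Lambda_2\,,& N^{-1/2}\ll u\ll N^{1/d}\,,\\[2pt]
\Lambda_1\,,& u\gg N^{1/d}\,.\end{cases}\ }
\ee
To see this, note that $(\Lambda_2/r)^{d+2}=c/(2\gamma_du^2N)$. The first range of $u$ is therefore exactly the limit \eqref{limit} for $E$ of order $\Lambda_2$. At $E=k\Lambda_2$ with fixed $k$, eq.~\eqref{sharp} says that the minimum of $2E^2n(E)$ is $(1+o(1))k^{d+2}c\,\mpl^2$. For $k>1$ every background violates \eqref{species} at $E$, and hence at all higher scales. For $k<1$ the lattice background satisfies it, because its light gauge fields have exactly two polarizations. In the second range the upper bound is \eqref{cut1}, and it is attained with one eigenvalue per site and $E=\Lambda_1$.

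For three matrices and $c=1$,
\be
\Lambda_2\simeq1.49\,\Big(\frac{g\phi}{\mpl}\Big)^{3/5}N^{-7/10}\,\mpl\,.
\ee

\paragraph{Including the scalars of M-flation.}
Further species can only lower the cutoff, so \eqref{optimal} remains an upper bound. In the model \eqref{V} it is nearly attained by exact solutions. Commuting matrices $\Phi_i(t)=F(t)Y_i$ with $A_\mu=0$ solve the matter equations, including the Gauss law, if $\ddot F+3H\dot F+m^2F=0$. They describe quadratic inflation, and can pass through any configuration of section \ref{attain}.

On such a background the part of \eqref{V} quadratic in a fluctuation $\Psi_i$ is
\be
\sum_{a,b}\Big[\,|z\times\Psi_{ab}|^2+\frac{i\kappa}g\,\bar\Psi_{ab}\cdot(z\times\Psi_{ab})+\frac{m^2}2|\Psi_{ab}|^2\Big]\,,\qquad z=x_a-x_b\,,
\ee
where $a,b$ now label eigenvalues. For $z=0$ there are three scalars of mass $m$. For $z\ne0$ the longitudinal component is eaten, and the other two have squared masses $2|z|^2\pm3\sqrt2\,m|z|+m^2$. These are at least $E^2$ when $|z|\ge E\ge5m$. Thus $N_s(E)=5n(E)$ on the lattice backgrounds, and the attainability argument goes through with $c$ replaced by $2c/5$.

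For $m\ll\Lambda_{\max}$, the optimal cutoff of the full model therefore lies asymptotically between $(2/5)^{1/5}\Lambda_2\simeq0.83\,\Lambda_2$ and $\Lambda_2$ in the first range. In the second range it lies between $0.63\,\Lambda_1$ and $\Lambda_1$. For comparison, the fuzzy sphere has $\Lambda^4\simeq c\,\mpl^2r^2/N^2$ (Appendix \ref{numbers}). In the first range this falls short of the optimum by a factor of order $(u\sqrt N)^{1/10}$.

\paragraph{The field excursion.}
Let $H_U=\sqrt{U/3}\,/\mpl$ be the Hubble rate that the commutator energy alone would produce. Put $y=\sqrt N\Lambda/\mpl$ and $b=2\sqrt3\,(d-1)\,gH_U/\Lambda$. Then \eqref{cut1} reads $y^2\le c/2+by$, so $y\le\sqrt{c/2}+b$. Combining this with \eqref{rms} and \eqref{lengths}, we find for every trajectory and every $N$
\be\label{excursion}
\boxed{\ \ell\ \ge\ \frac{\Delta\phi/\mpl}{\sqrt{c/2}+2\sqrt3\,(d-1)\,g\,\max_t(H_U/\Lambda)}\,.\ }
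\ee
If $V\ge U$ then $H_U\le H$, and $H_U/\Lambda\le1$ follows from the basic requirement $H\le\Lambda$. In M-flation, \eqref{Ubound} gives $H_U\le H+m\phi/(\sqrt6\,\mpl)$, which is far below $\Lambda$ for the parameters of \cite{AS}. The size of the matrices has canceled from \eqref{excursion}, just as the number of fields cancels in N-flation.

For the field value itself, large matrices make matters worse. The upper bound $\Lambda\le(1+o(1))\Lambda_2$ follows from \eqref{packing} whenever $u^2N\to\infty$ and $\theta=o(\Lambda_2^2)$. Under these conditions \eqref{rms} gives
\be\label{value}
\frac{|\Phi|_\op}\Lambda\ge(1-o(1))\Big(\frac{2\gamma_d}c\,\frac{N\phi^2}{g^d\,\mpl^2}\Big)^{\frac1{d+2}}\,.
\ee
For three matrices this grows like $N^{1/5}$ at fixed $g$ and $\phi$.

\section{Concluding remarks}\label{remarks}

We have found the largest species cutoff that the gauge fields of a $U(N)$ matrix model allow, and determined it within $17\%$ for gauged M-flation in the large-$N$ range where the packing bound governs. We have also shown that no trajectory at weak gauge coupling and with $H_U\le\Lambda$ hides a parametrically super-Planckian excursion below the cutoff. For the $\phi>\mu$ parameters of \cite{AS}, the fuzzy sphere travels about $50$ cutoff lengths. Any other trajectory with no larger $\phi$ and $V$, and with the same canonical length, travels at least $20$.

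The counting bounds \eqref{rank} and \eqref{packing} are exact statements about hermitian matrices. Their cosmological consequences assume \eqref{species}, canonical kinetic terms and minimal coupling to gravity. We make no claim about the ungauged model, or about the excursion in the non-minimal model of \cite{AR}. We have also followed \cite{ADS} in counting modes up to $\Lambda$, and not only up to $H$.

One might prefer to compare $g|\Phi|_\op$ with $\Lambda$, since this combination sets the gauge masses. For $g^2=1/2$ the change is immaterial. In general the trace of $\cM^2$ is at most $2N^2r^2$. The condition $g|\Phi|_\op\le\Lambda/2$ thus implies $n(\Lambda)\ge N^2/2$, and \eqref{species} then gives $g^2N\le c\,\mpl^2/(4\phi^2)$. This criterion can be met only with a very small gauge coupling, which the matrix structure was meant to avoid.

Finally, a field that exceeds the cutoff does not by itself make inflation inconsistent. The UV completion may have an approximate shift symmetry which forbids the dangerous operators, as discussed in \cite{Postma}. Our results show that gauged matrix inflation needs such protection as much as other large-field models do.

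\appendix

\section{Separated points in a ball}\label{ball}

We prove \eqref{count}. The number $\eta=\cD_d/[\omega_d(\rho/2)^d]$ is the limit, for large cubes, of the largest number of separated points per unit volume. It is approached by periodic sets; see the appendix of \cite{CE} for these standard facts.

Let $S$ be a separated set of $k$ points in the closed ball of radius $t$ about the origin. Fix $L>2(t+\rho)$ and take a periodic separated set with number density $\eta'$. Translate it uniformly at random over its period cell. Divide a cube of side $jL$ into $j^d$ cells of side $L$. In each cell, delete the points within distance $t+\rho$ of the center, and insert a copy of $S$ there.

The resulting set is separated. Its expected number of points in the cube is
\be
j^d\big[\eta'\big(L^d-\omega_d(t+\rho)^d\big)+k\big]\,.
\ee
As $j\to\infty$ this cannot exceed $(\eta+o(1))(jL)^d$. Letting $\eta'\to\eta$ at fixed $L$ gives $k\le\eta\,\omega_d(t+\rho)^d$, which is \eqref{count}.

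\section{The symmetry-breaking model in numbers}\label{numbers}

On the fuzzy sphere the potential is $\lambda_{\rm eff}\,\phi^2(\phi-\mu)^2/4$, with $\lambda_{\rm eff}\simeq16g^2/N^3$. According to \cite{AS}, the vector tower has squared masses $\lambda_{\rm eff}\phi^2j(j+1)/4$. The two scalar towers have squared masses $\lambda_{\rm eff}\phi^2j^2/2$ at large $j$, and each level has multiplicity $2j+1$. For $1\ll j\ll N$ this gives
\be
N_s(E)\simeq\frac{16E^2}{\lambda_{\rm eff}\,\phi^2}\,,\qquad
\Lambda^4\simeq\frac{c\,\lambda_{\rm eff}\,\phi^2\mpl^2}{16}\simeq\frac{c\,\mpl^2r^2}{N^2}\,,
\ee
in line with the range quoted in \cite{ADS}. Setting $c=\mpl=1$ from now on, \eqref{fuzzynorm} yields
\be
\ell\simeq\frac{4\,\big|\sqrt{\phi_i}-\sqrt{\phi_f}\big|}{\lambda_{\rm eff}^{1/4}\sqrt N}\,.
\ee
We take $g^2=1/2$ and the parameters in the appendix of \cite{AS}. For these, $u$ is comparable to $N^{1/3}$, and \eqref{cut1} is the stronger of our two bounds.

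\medskip\noindent
{\bf (a)} $\phi_i>\mu$. Here $N=54618$, $\lambda_{\rm eff}=4.91\times10^{-14}$ and $m=4.07\times10^{-6}$. The field rolls from $43.57$ to $27.07$, starting at $V_i\simeq7.2\times10^{-9}$.

On the fuzzy sphere $\Lambda$ falls from $1.6\times10^{-3}$ to $1.2\times10^{-3}$, while $|\Phi|_\op$ changes by $0.07$. This gives $\ell\simeq51$. The displacement exceeds even the value $\Lambda=0.05$ obtained in \cite{AS}.

On an arbitrary background with $\phi\le43.57$ and $V\le V_i$, eq.~\eqref{Ubound} gives $\sqrt U\le2.11\times10^{-4}$. Then \eqref{cut1} gives $N\Lambda^2\le0.64$, so
\be
\Lambda<3.5\times10^{-3}\,,\qquad\ell\ge1.25\,\Delta\phi\,,\qquad V_i/\Lambda^4>50\,.
\ee
For $\Delta\phi=16.5$ this means $\ell>20$.

\medskip\noindent
{\bf (b)} $\mu/2<\phi_i<\mu$. Here $N=48103$, $\lambda_{\rm eff}=7.18\times10^{-14}$ and $m=6.82\times10^{-6}$. The field rolls from $23.5$ to $35.03$, starting at $V_i\simeq1.55\times10^{-9}$.

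On the fuzzy sphere $\Lambda\simeq(1.3-1.5)\times10^{-3}$ and $\ell\simeq38$. On an arbitrary background with $\phi\le35.03$ and $V\le V_i$ we again have $N\Lambda^2\le0.64$. Hence $\Lambda<3.7\times10^{-3}$, and $\ell>14$ for $\Delta\phi=11.5$.

\end{document}
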